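\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mfree}{\overline{M}{}^{\,0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\CH}{CH}
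\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Murphy's law for the integral Chow ring of $\Mbar_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integral Chow groups of the classifying stack of any linear algebraic group in characteristic zero are direct summands of those of $\Mbar_g$, the moduli stack of stable curves, for all large $g$. The shift in degree depends only on the group. The torsion obtained in this way is also present on the variety of stable curves without automorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Intersection theory on the moduli space of stable curves began with the computation of the rational Chow rings of $\Mbar_2$ by Mumford \cite{Mum} and of $\Mbar_3$ by Faber \cite{Fab}. More recently, Canning and H.~Larson \cite{CanLar} proved that the rational Chow ring of $\Mbar_g$ is tautological for $g\leq 7$.

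The integral Chow ring of a quotient stack, defined by Totaro \cite{Tot1} and Edidin--Graham \cite{EdGra}, has mostly been studied on two families of examples. The first consists of moduli stacks of curves. E.~Larson \cite{Lar} and Di Lorenzo--Vistoli \cite{DiLorVis} computed it for $\Mbar_2$, Di Lorenzo--Pernice--Vistoli \cite{DiLorPerVis} for $\Mbar_{2,1}$, and Bishop \cite{Bis} for $\cM_3$. Pernice \cite{Per} computed it for $\Mbar_3$ after inverting $6$, by passing through a larger stack of singular curves, and raised the question of how far this approach can go.

The second family consists of the classifying stacks $BG$ of linear algebraic groups. Here the rational Chow ring is a ring of Weyl group invariants, and all the difficulty lies in the torsion. No description is known for general finite groups, or for $\mathrm{PGL}_n$ and $\mathrm{Spin}_n$ with general $n$.

We show that the first problem contains the second. Chow groups have integer coefficients throughout. We write $\Mfree_g\subset\Mbar_g$ for the locus of curves with no non-trivial automorphisms, which is a smooth quasi-projective variety.

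\begin{maintheorem}\label{theo:main}
Let $G$ be a linear algebraic group over an algebraically closed field of characteristic zero. There are integers $c$ and $g_0$, depending only on $G$, with the following properties.
\begin{enumerate}
\item For every $g\geq g_0$, the torsion subgroup of $\CH^*(BG)$ is a graded direct summand of $\CH^{*+c}(\Mbar_g)$.
\item For every $i$, the group $\CH^i(BG)$ is a direct summand of $\CH^{i+c}(\Mbar_g)$ for all large $g$.
\item For every $i$, the torsion subgroup of $\CH^i(BG)$ is a direct summand of $\CH^{i+c}(\Mfree_g)$ for all large $g$.
\end{enumerate}
\end{maintheorem}

Thus a description of $\CH^*(\Mbar_g)$ in all genera has to account for the Chow groups of every classifying stack. This remains true at all the other primes if we invert $6$, or any fixed integer. We borrow the name ``Murphy's law'' for a statement of this kind from Vakil \cite{Vak}.

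For finite groups the result is explicit and holds in every characteristic.

\begin{maintheorem}\label{theo:finite}
Let $G$ be a group of order $d\geq2$ generated by $r$ elements. Set $c=d(2r+3)$ and let $g\geq 3d^2(r+4)^3$. Over any algebraically closed field there are graded homomorphisms
\[
\CH^*(BG)\xrightarrow{\ \iota\ }\CH^{*+c}(\Mbar_g)\xrightarrow{\ \rho\ }\CH^*(BG)
\]
with $\rho\iota=\mathrm{id}$. They extend, with the same property, to every larger field. Over $\CC$ there is also such a splitting in singular cohomology, with coefficients in $\ZZ$ or $\ZZ/n$ and with shift $2c$, which is compatible with the cycle maps.
\end{maintheorem}

The multiplication of $\CH^*(BG)$ can be recovered as well.

\begin{maintheorem}\label{theo:ring}
In the setting of Theorem~\ref{theo:main}, suppose that $G$ is finite or, more generally, that its identity component is a torus. Let $n\geq2$. There are infinitely many $g$ such that, for every $k$, the ring $\CH^*(BG)/(n,\CH^{>k})$ is a quotient of $\CH^*(\Mbar_g)$ as an ungraded ring.
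\end{maintheorem}

\subsection*{Test curves and the strategy of the proof}

By Frucht's theorem \cite{Fru}, every finite group $G$ is the automorphism group of a graph. The normalization $\cZ$ of a boundary stratum with that dual graph maps to $BG$. We define $\iota$ by pulling classes back to $\cZ$ and pushing them forward to $\Mbar_g$. The problem is to show that nothing is lost in the pushforward.

In \cite{DiLorVis,DiLorPerVis,Per}, pushforwards are shown to be injective by checking that the top Chern class of the normal bundle is not a zero divisor. As explained in \cite{Per}, this never happens on a separated Deligne--Mumford stack. We use a different condition on the same class. We construct a $G$-equivariant family of curves in $\cZ$, over a smooth projective base, on which the top Chern class times a suitable equivariant class has degree $\pm1$. Integration over the base then gives $\rho$. The family must avoid the self-intersections of the stratum, and it is designed so that this can be read off from dual graphs.

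To pass to arbitrary groups, we prove that $\CH^*(BG)/n$ is a retract of $\CH^*(BH)/n$ for a suitable finite subgroup $H\subset G$.

The closest earlier work is that of Ebert and Giansiracusa \cite{EbGia}. They use the self-intersections of boundary divisors to detect the homology of certain free infinite loop spaces in the homology of $\Mbar_{g,n}$, with field coefficients and in a range of degrees. They also discuss related work announced by Eliashberg and Galatius. With rational coefficients, Pikaart \cite{Pik} described the cohomology of $\Mbar_{g,n}$ in large genus in terms of unions of boundary strata. The idea that the boundary contributes independent classes in large genus comes from these papers.

The first half of our reduction to finite groups is the Becker--Gottlieb transfer, which Totaro adapted to Chow groups; see \cite[Theorem 2.1]{Vez}. The second half has analogues in topology \cite{Fes} and in Galois cohomology \cite{CheGilRei}.

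\subsection*{Future prospects}

The theorems concern large genus, and they do not compute the Chow ring of $\Mbar_4$. We have not tried to optimize the bounds, and it would be interesting to know the first genus in which a given group appears. Our classes are supported on the boundary, so the corresponding question for $\cM_g$ is left open.

\subsection*{Outline of the paper}

Section~\ref{sec:1} recalls what we need about boundary strata and gives a splitting criterion. In Section~\ref{sec:2} we attach a stratum and a family of test curves to a finite group. In Section~\ref{sec:3} we write down the retraction, prove Theorem~\ref{theo:finite}, and remove the curves with automorphisms. Section~\ref{sec:4} contains the proofs of Theorems~\ref{theo:main} and~\ref{theo:ring} and some consequences. The reduction to finite subgroups does not involve curves and is in Appendix~\ref{app}.

\section{Preliminaries and strategy}\label{sec:1}

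We work over an algebraically closed field $\kappa$. We use the standard properties of Chow groups of quotient stacks \cite{EdGra}: pullback between smooth stacks, pushforward along proper representable morphisms, the projection and self-intersection formulas, the localization sequence and homotopy invariance.

\subsection*{Boundary strata}

Let $\Gamma$ be a stable graph of genus $g$ with $c$ edges. For a vertex $v$, let $g_v$ be its genus and $H(v)$ its set of half-edges. Automorphisms of $\Gamma$ are required to preserve the genera. We set
\[
\Mbar_\Gamma:=\prod_v\Mbar_{g_v,H(v)},\qquad \cZ_\Gamma:=[\Mbar_\Gamma/\Aut\Gamma].
\]
The stack $\cZ_\Gamma$ is smooth. It has a gluing morphism $\xi\colon\cZ_\Gamma\to\Mbar_g$ and a projection $q\colon\cZ_\Gamma\to B\Aut\Gamma$.

\begin{definition}
Let $S$ be a set of nodes of a stable curve $C$. The \emph{pieces} of $(C,S)$ are the connected components of the partial normalization of $C$ at $S$. Labelled by their arithmetic genera, they are the vertices of a stable graph with edge set $S$. We call $S$ a \emph{$\Gamma$-cut} if this graph is isomorphic to $\Gamma$.
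\end{definition}

For the following standard facts, see \cite[Sections XII.10 and XIII.3]{ACG}. They follow from the deformation theory of nodal curves, which is the same in every characteristic.

\begin{proposition}\label{prop:strata}
The morphism $\xi$ is representable, finite and unramified, of codimension $c$. Its geometric fiber over a curve $C$ is the set of $\Gamma$-cuts of $C$. The pullback of its normal bundle $\cN$ to $\Mbar_\Gamma$ is $\bigoplus_e (L_e\otimes L'_e)^\vee$, where $L_e$ and $L'_e$ are the cotangent lines at the two halves of the edge $e$.
\end{proposition}

\subsection*{Strategy of the computation}

Write $G=\Aut\Gamma$ and define
\[
\iota:=\xi_*q^*\colon\CH^*(BG)\longrightarrow\CH^{*+c}(\Mbar_g).
\]

\begin{lemma}\label{lem:split}
Let $f\colon\cT\to\cZ_\Gamma$ be a morphism from a smooth quotient stack, and set $h=\xi f$ and $\pi=qf$. Suppose that every curve in the image of $h$ has exactly one $\Gamma$-cut.
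\begin{enumerate}
\item For every $\alpha\in\CH^*(BG)$ we have $h^*\iota(\alpha)=\ctop(f^*\cN)\cdot\pi^*\alpha$.
\item Suppose moreover that $\pi$ is the projection $[P/G]\to BG$ for a smooth projective $G$-variety $P$. If $\theta\in\CH^{\dim P-c}(\cT)$ satisfies $\int_P\theta\cdot\ctop(f^*\cN)=1$, then $\rho(\beta):=\pi_*(\theta\cdot h^*\beta)$ is a left inverse of $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU\subset\Mbar_g$ be the open substack where the fibers of $\xi_*\cO$ have dimension at most one. Over $\cU$ the finite morphism $\xi$ is a closed immersion, by Nakayama's lemma. Since $\xi$ is unramified, the hypothesis says that $h$ factors through $\cU$. The self-intersection formula on $\cU$ gives (1).

By (1) and the projection formula, $\rho\iota$ is multiplication by
\[
\pi_*\bigl(\theta\cdot\ctop(f^*\cN)\bigr)\in\CH^0(BG)=\ZZ.
\]
Pulling back along $\operatorname{Spec}\kappa\to BG$ identifies this integer with the integral in (2).
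\end{proof}

\begin{remark}\label{rem:functorial}
The hypotheses of the lemma are preserved by any extension of the base field. Over $\CC$, the same formulas and the same proof apply to singular cohomology with coefficients in $\ZZ$ or $\ZZ/n$. The cycle maps commute with $\iota$ and $\rho$, because they commute with pullbacks, products and proper pushforwards.
\end{remark}

\section{The stratum attached to a finite group}\label{sec:2}

Let $G$ be a group of order $d\geq2$ with generators $s_1,\dots,s_r$, and put $s_0=1$.

\subsection*{The graph}

The vertices of $\Gamma$ are the pairs $(x,j)$ with $x\in G$ and $0\leq j\leq r+2$, together with one more vertex $\infty$. We say that $(x,j)$ has \emph{color} $j$ and that $\infty$ has color $\infty$. The edges, which we orient for convenience, are
\[
(x,j)\to(x,r+1),\qquad (x,j)\to(xs_j,r+2),\qquad (x,0)\to\infty,
\]
for $x\in G$ and $0\leq j\leq r$. There are no loops and no multiple edges, and two vertices of the same color are never adjacent.

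Let $\Gamma'$ be the graph obtained by deleting $\infty$ and the edges at $\infty$. Both graphs are connected, because the $s_j$ generate $G$. The graph $\Gamma$ has $c=d(2r+3)$ edges and $d(r+3)+1$ vertices, so its first Betti number is $dr$.

\begin{lemma}\label{lem:aut}
The group of color-preserving automorphisms of $\Gamma$, or of $\Gamma'$, is $G$ acting by left translations.
\end{lemma}

\begin{proof}
Such an automorphism is given by a permutation $\sigma_j$ of $G$ for each $0\leq j\leq r+2$. The edges of the first kind force $\sigma_0=\dots=\sigma_{r+1}=:\sigma$. Those of the second kind force $\sigma_{r+2}(xs_j)=\sigma(x)s_j$. Taking $j=0$ gives $\sigma_{r+2}=\sigma$. Hence $\sigma$ commutes with all right translations, and so $\sigma(x)=\sigma(1)x$.
\end{proof}

Set $b:=dr+2c=d(5r+6)$. Choose integers
\begin{equation}\label{eq:genera}
\gamma>b,\qquad \gamma_j:=\gamma+j(b+1)\quad(0\leq j\leq r+2),\qquad \gamma_\infty\geq\gamma+(r+3)(b+1).
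\end{equation}
The intervals $I_j:=[\gamma_j,\gamma_j+b]$, one for each color, are pairwise disjoint. For a vertex $v$ of color $j$ we write $\gamma_v=\gamma_j$ and define
\[
g_v:=\gamma_v+2o(v),
\]
where $o(v)\leq3$ is the number of edges leaving $v$. Then $g_v$ depends only on $j$ and lies in $I_j$. This makes $\Gamma$ a stable graph, and $\Aut\Gamma=G$ by Lemma~\ref{lem:aut}. Its genus is
\begin{equation}\label{eq:genus}
g=b+\sum_v\gamma_v=b+\gamma_\infty+d\sum_{j=0}^{r+2}\gamma_j.
\end{equation}

\begin{remark}\label{rem:genus}
For fixed $\gamma$, varying $\gamma_\infty$ gives every large value of $g$. For $\gamma=b+1$ we obtain all
\[
g\geq b+(b+1)(r+4)\Bigl(\frac{d(r+3)}2+1\Bigr).
\]
The right-hand side is at most $d(5r+7)\bigl(\tfrac12d(r+4)^2+1\bigr)\leq3d^2(r+4)^3$.
\end{remark}

\subsection*{The test curves}

For each vertex $v$, fix a smooth curve $C_v$ of genus $\gamma_v$. On $C_\infty$, fix one point. On every other $C_v$, fix distinct points: three ordered points for each edge leaving $v$, and one for each edge entering $v$. We make these choices at the vertices $(1,j)$ and transport them to $(x,j)$ by translation.

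Consider the smooth projective variety
\[
P:=\Mbar_{0,G\sqcup\{*\}}\times\prod_{e}\Mbar_{0,4},
\]
of dimension $d-2+c$, where $e$ runs over the edges of $\Gamma$. The group $G$ acts on $P$ by translating the markings in the first factor and permuting the other factors.

To a point $(R_\infty,(R_e)_e)$ of $P$ we associate a stable curve $C$, called a \emph{test curve}, by gluing as follows.
\begin{itemize}
\item The marking $*$ of $R_\infty$ is glued to the chosen point of $C_\infty$.
\item For every edge $e\colon u\to w$, the markings $1,2,3$ of $R_e$ are glued to the three points of $C_u$ chosen for $e$.
\item If $w\neq\infty$, the marking $4$ of $R_e$ is glued to the point of $C_w$ chosen for $e$. If $e$ is the edge $(x,0)\to\infty$, it is glued to the marking $x$ of $R_\infty$. In both cases we call the resulting node $p_e$.
\end{itemize}
The pieces of $(C,\{p_e\})$ are
\[
D_\infty=C_\infty\cup R_\infty,\qquad D_v=C_v\cup\bigcup_{e\text{ leaving }v}R_e\quad(v\neq\infty),
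\]
and $D_v$ has genus $g_v$. So $\{p_e\}$ is a $\Gamma$-cut. Applied to the universal curves, the construction gives a $G$-equivariant morphism $P\to\Mbar_\Gamma$, hence a morphism
\[
f\colon\cT:=[P/G]\longrightarrow\cZ_\Gamma
\]
over $BG$.

\begin{proposition}\label{prop:unique}
The set $\{p_e\}$ is the only $\Gamma$-cut of a test curve $C$.
\end{proposition}

\begin{proof}
Let $S$ be a $\Gamma$-cut. Since $\Gamma$ has no loops, the pieces of $(C,S)$ are subcurves of $C$, and $S$ is the set of nodes lying on two different pieces. Since $\Gamma$ has no multiple edges, two different pieces meet in at most one node. In particular:
\begin{itemize}
\item[$(*)$] an irreducible component of $C$ which is joined by at least two nodes to components of a piece $Q$ is contained in $Q$.
\end{itemize}

We first locate the curves $C_v$. All the other components of $C$ are rational, so by \eqref{eq:genus} the dual graph of $C$ has first Betti number $b$. Hence the genus of a piece is the sum of the genera of the curves $C_v$ in it, plus an integer between $0$ and $b$. Every vertex of $\Gamma$ has genus greater than $b$, so every piece contains some $C_v$. There are as many pieces as curves $C_v$, so each piece contains exactly one.

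Let $Q_v$ be the piece containing $C_v$. If $v$ has color $j$, the genus of $Q_v$ lies in $I_j$. Therefore $Q_v$ corresponds to a vertex of $\Gamma$ of color $j$, and we get:
\begin{itemize}
\item[$(**)$] if $v\neq w$ have the same color, then $Q_v$ and $Q_w$ are disjoint.
\end{itemize}

Next let $e$ be an edge leaving $u$. We claim that $R_e\subset Q_u$. If $R_e$ is irreducible, it meets $C_u$ in three nodes and $(*)$ applies. Otherwise $R_e=R'\cup R''$, where $R'$ carries two of the markings $1,2,3$ and $R''$ carries the remaining one. By $(*)$ we have $R'\subset Q_u$. Then $R''$ meets both $R'$ and $C_u$, so $R''\subset Q_u$ by $(*)$ again.

It remains to show that $R_\infty\subset Q_\infty$. The components of $C$ outside $R_\infty$ which meet $R_\infty$ are $C_\infty$ and, for each $x\in G$, one component of $Q_{(x,0)}$, attached at the marking $x$. Pieces are connected and none is contained in $R_\infty$. So every component of $R_\infty$ lies in $Q_\infty$ or in some $Q_{(x,0)}$.

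Suppose that the second case occurs for $u=(x,0)$. Let $A$ be a maximal connected union of components of $R_\infty$ contained in $Q_u$. Since $R_\infty$ is a stable pointed curve of genus zero, $A$ meets the rest of $C$ in at least three nodes. By maximality, only the node at the marking $x$ can join $A$ to another component of $Q_u$. By $(**)$, none of these nodes joins $A$ to $Q_{(y,0)}$ with $y\neq x$. So at least two of them join $Q_u$ to $Q_\infty$, which is impossible.

We have shown that $D_v\subset Q_v$ for all $v$. Hence $D_v=Q_v$ and $S=\{p_e\}$.
\end{proof}

\section{Explicit description of the retraction}\label{sec:3}

We keep the notation of the previous section. Let $\psi\in\CH^1(\cT)$ be the first Chern class of the cotangent line of $R_\infty$ at $*$. This line bundle is equivariant because $G$ fixes $*$.

\begin{proposition}\label{prop:rho}
The homomorphism $\rho(\beta):=(-1)^c\,\pi_*(\psi^{d-2}\cdot h^*\beta)$ is a left inverse of $\iota$.
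\end{proposition}

\begin{proof}
By Proposition~\ref{prop:unique} and Lemma~\ref{lem:split}, it suffices to compute a degree on $P$. By Proposition~\ref{prop:strata}, the pullback of $\ctop(\cN)$ to $P$ is $\prod_e(-\psi_e-\psi'_e)$, where $\psi_e$ and $\psi_e'$ are the cotangent classes of the two branches at $p_e$.

The class $\psi_e$ of the branch on $R_e$ is the pullback of the class of a point from the $e$-th factor $\Mbar_{0,4}$. The class $\psi'_e$ is zero if the other branch lies on one of the fixed curves $C_w$, and is pulled back from $\Mbar_{0,G\sqcup\{*\}}$ otherwise. On that factor $\psi^{d-2}$ is the class of a point, so $\psi^{d-2}\psi'_e=0$ on $P$. Therefore
\[
\int_P\psi^{d-2}\prod_e(-\psi_e-\psi'_e)=(-1)^c\int_P\psi^{d-2}\prod_e\psi_e=(-1)^c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
By Remark~\ref{rem:genus}, we can choose the integers \eqref{eq:genera} so that $\Gamma$ has genus $g$. Now apply Proposition~\ref{prop:rho} and Remark~\ref{rem:functorial}.
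\end{proof}

\subsection*{Restriction to curves without automorphisms}

Some test curves have automorphisms. We show that, near the test curves, automorphisms occur only in high codimension.

\begin{proposition}\label{prop:free}
Suppose that $\kappa$ has characteristic zero. Fix $k\geq0$ and choose $\gamma>k+c+2$ in \eqref{eq:genera}. For $i\leq k$, the homomorphism $\rho$ factors through $\CH^{i+c}(\Mfree_g)$. Consequently $\CH^i(BG)$ is a direct summand of $\CH^{i+c}(\Mfree_g)$ for all $i\leq k$ and all large $g$. The same holds over every extension of $\kappa$ and, over $\CC$, for the singular cohomology of $BG$ in degrees at most $2k$.
\end{proposition}

\begin{proof}
Let $\mathcal A=\Mbar_g\smallsetminus\Mfree_g$, and let $\mathcal W$ be the union of its irreducible components of codimension at most $k+c$. We claim that no test curve $C$ lies in $\mathcal W$.

Let $\Sigma\subset\Mbar_g$ be the locally closed substack of curves with the same dual graph as $C$. It has a finite \'etale cover by a product of moduli stacks of smooth pointed curves. Take a curve in $\Sigma$ and an automorphism which is the identity on all components of positive genus. Each connected component of the union of the rational components is a stable pointed curve of genus zero, and the automorphism fixes its markings. So the automorphism is trivial.

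It follows that a curve in $\mathcal A\cap\Sigma$ has either two isomorphic components of positive genus, or one with a non-trivial automorphism. These components have genus at least $\gamma$. In genus $m\geq3$, the first condition has codimension $3m-3$. The second has codimension at least $m-2$, because smooth curves of genus $m$ with a non-trivial automorphism depend on at most $2m-1$ moduli, by the Riemann--Hurwitz formula. Thus $\mathcal A\cap\Sigma$ has codimension at least $\gamma-2>k+c$ in $\Sigma$.

On the other hand, $\Mbar_g$ is smooth, so every component of $\mathcal W\cap\Sigma$ has codimension at most $k+c$ in $\Sigma$. Hence $\mathcal W\cap\Sigma$ is empty, which proves the claim.

Therefore $h$ factors through $\Mbar_g\smallsetminus\mathcal W$. The complement of $\Mfree_g$ in this open substack has codimension greater than $k+c$. Removing it changes neither the Chow groups in degrees at most $k+c$, over any field, nor the singular cohomology in degrees at most $2(k+c)$. This gives the factorization of $\rho$, and Remark~\ref{rem:genus} shows that all large $g$ occur.
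\end{proof}

\section{The main theorem and the comparison with classifying spaces}\label{sec:4}

From now on $\kappa$ has characteristic zero. We use the following result, which is proved in Appendix~\ref{app}.

\begin{theorem}\label{theo:subgroup}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item For every $n\geq1$ there is a finite subgroup $H\subset G$ such that the restriction $\CH^*(BG)/n\to\CH^*(BH)/n$ has a graded left inverse. If the identity component of $G$ is a torus, the left inverse can be taken to be a ring homomorphism.
\item Let $K^*$ be the torsion subgroup of $\CH^*(BG)$. Then $\CH^i(BG)\simeq K^i\oplus\ZZ^{m_i}$ for some integers $m_i$, and there is a finite subgroup $H\subset G$ such that the restriction $K^*\to\CH^*(BH)$ has a graded left inverse.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:subgroup}(2), $K^*$ is a graded direct summand of $\CH^*(BH)$ for a finite group $H$. If $H$ is trivial, then $K^*=0$ and we may replace $H$ by $\ZZ/2$. Theorem~\ref{theo:finite} for $H$ provides $c$ and $g_0$ and proves (1). Proposition~\ref{prop:free} proves (3).

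For (2), put $j=i+c$ and write $\CH^j(\Mbar_g)=K^i\oplus M$. It suffices to show that, for large $g$, the group $\CH^j(\Mbar_g)$ has a free quotient of finite rank at least $m_i$. Indeed, such a quotient is also a quotient of $M$, hence a direct summand of $M$.

Choose a generically finite surjection $Y\to\Mbar_g$ from a smooth projective variety. The image of $\CH^j(\Mbar_g)$ in the cycles on $Y$ modulo numerical equivalence is free of finite rank. Let $\eta$ be an ample class and suppose that $j\leq 3g-4$. If $D$ is a divisor and $D\eta^{j-1}$ is numerically trivial, then $D\eta^{3g-4}=D^2\eta^{3g-5}=0$. By the Hodge index theorem, $D$ is then numerically trivial. The $\lfloor g/2\rfloor+1$ boundary divisors are numerically independent, so the image has rank at least $\lfloor g/2\rfloor+1$.
\end{proof}

For the ring structure we restrict to a single curve.

\begin{proof}[Proof of Theorem~\ref{theo:ring}]
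By Theorem~\ref{theo:subgroup}(1), the graded ring $\CH^*(BG)/n$ is a quotient of $\CH^*(BH)/n$ for a finite group $H$. So we may assume that $G$ is finite, and also that it is non-trivial. We use the graph $\Gamma'$ of Section~\ref{sec:2}, which has $c'=2d(r+1)$ edges, with new genera.

For $0\leq j\leq r$, let $C_j$ be the smooth projective curve $y^n=F_j(z)$, where $F_j$ is a polynomial of large degree with simple roots. Let $\mu_n$ act by scaling $y$, and mark two zeros of $y$. The marked points are fixed, and $\mu_n$ acts on all their tangent lines by the same faithful character $\chi$. Let $C_{r+1}$ and $C_{r+2}$ be smooth curves with $r+1$ marked points each and trivial action of $\mu_n$. We choose these $r+3$ curves with distinct genera, all at least $2$.

Place a copy of $C_j$ at each vertex $(x,j)$ and glue $G$-equivariantly along $\Gamma'$. The result is a stable curve $C$ with an action of $G\times\mu_n$, and its genus $g$ can be made arbitrarily large. Its dual graph $\Gamma'$ has automorphism group $G$ by Lemma~\ref{lem:aut}. We obtain a morphism $f\colon B(G\times\mu_n)\to\cZ_{\Gamma'}$ over $BG$. The only $\Gamma'$-cut of $C$ is the set of all its nodes.

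At each node, $\mu_n$ acts by $\chi$ on the tangent line of one branch and trivially on the other. Hence $f^*\cN=E\otimes\chi$ for a representation $E$ of $G$ of dimension $c'$. The stack $B(G\times\mu_n)$ is the complement of the zero section in the $n$-th power of the standard line bundle on $BG\times B\gm$. So its Chow ring is $\CH^*(BG)[t]/(nt)$, with $t=c_1(\chi)$. Lemma~\ref{lem:split}(1) gives
\[
h^*\iota(\alpha)=\alpha\cdot\bigl(t^{c'}+c_1(E)t^{c'-1}+\dots+c_{c'}(E)\bigr).
\]
Compose $h^*$ with reduction modulo $n$ and the substitution $t=1$. We get a ring homomorphism $\CH^*(\Mbar_g)\to\CH^*(BG)/n$ whose image contains every multiple of the total Chern class of $E$. That class is a unit modulo $\CH^{>k}$, so the homomorphism is surjective modulo $\CH^{>k}$.
\end{proof}

The known examples among classifying stacks can now be moved to the moduli of curves.

\begin{corollary}\label{cor:examples}
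For every prime $p$ there are integers $j_1,j_2,j_3$ and a field $F\supset\overline{\mathbb Q}$ such that the following hold for all large $g$, both for $X=\Mbar_g$ and for $X=\Mfree_g$.
\begin{enumerate}
\item The cycle map $\CH^{j_1}(X_\CC)/p\to H^{2j_1}(X_\CC,\ZZ/p)$ is not injective.
\item Some class of order $p$ in $H^{2j_2}(X_\CC,\ZZ)$ is not algebraic.
\item The group $\CH^{j_3}(X_F)$ has infinitely many elements of order $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{theo:finite} and Proposition~\ref{prop:free} to three finite groups.

By Totaro \cite{Tot2} and Kameko \cite[Theorem 1.1]{Kam}, there are a finite $p$-group $G$ and a nonzero $\alpha\in\CH^2(BG)/p$ whose class in $H^4(BG,\ZZ/p)$ vanishes. Then $\iota(\alpha)$ is nonzero and has trivial cycle class.

By Atiyah and Hirzebruch \cite{AtHir}, for $G=(\ZZ/p)^3$ there is a non-algebraic class $\alpha\in H^4(BG,\ZZ)$ of order $p$. If $\iota(\alpha)$ were algebraic, so would be $\rho\iota(\alpha)=\alpha$.

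By \cite[Corollary 3.2]{Tot3} and the examples preceding it, there are a finite $p$-group $G$, a field $F\supset\overline{\mathbb Q}$ and $i>0$ such that $\CH^i(BG_F)/p$ is infinite. The group $\CH^i(BG_F)$ is killed by $|G|$, so it has infinitely many elements of order $p$. It is a direct summand of $\CH^{i+c}(X_F)$.
\end{proof}

\begin{remark}
Let $\mathcal X$ be a smooth connected quotient stack containing $\Mbar_g$ as an open substack, such as one of the stacks of singular curves used in \cite{Per}. By the localization sequence, all the groups in Theorem~\ref{theo:main} are quotients of Chow groups of $\mathcal X$. Allowing more singularities therefore does not remove them.
\end{remark}

\appendix
\section{Reduction to finite subgroups}\label{app}

We prove Theorem~\ref{theo:subgroup}, over an algebraically closed field of characteristic zero. We write $\CH^*_G(X)=\CH^*([X/G])$. The following consequence of the localization sequence is used twice.

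\begin{remark}\label{rem:envelope}
Let $Y_1\supset Y_2\supset\dots\supset Y_l=\emptyset$ be reduced closed invariant subschemes of a $G$-variety. Let $\widetilde Y_m\to Y_m$ be proper equivariant morphisms which are isomorphisms over $Y_m\smallsetminus Y_{m+1}$. By descending induction on $m$, the equivariant Chow groups of $Y_1$ are generated by pushforwards from the $\widetilde Y_m$.
\end{remark}

\begin{proposition}\label{prop:toral}
Let $N$ be a linear algebraic group whose identity component $T$ is a torus, and let $n\geq1$. There is a finite subgroup $H\subset N$ such that $\CH^*(BN)/n\to\CH^*(BH)/n$ has a left inverse which is a homomorphism of graded rings.
\end{proposition}

\begin{proof}
We may assume that $T$ is non-trivial. Let $V$ be the representation of $N$ induced from a faithful sum of characters of $T$. It is a direct sum of lines, indexed by a finite set $A$, which are permuted by $N$. A choice of basis vectors gives a homomorphism
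\[
N\longrightarrow\gm^A\rtimes S_A
\]
which is injective on $T$. Compose it with the endomorphism $(t,\sigma)\mapsto(t^n,\sigma)$, and let $V'$ be the resulting representation. Raising each coordinate to the $n$-th power is a finite flat equivariant morphism $\phi\colon V\to V'$. Let $X=\gm^A\subset V'$ be the complement of the coordinate hyperplanes.

We claim that
\begin{equation}\label{eq:modn}
\CH^*(BN)/n\longrightarrow\CH^*_N(X)/n
\end{equation}
is an isomorphism. The map $\CH^*(BN)=\CH_N^*(V')\to\CH_N^*(X)$ is surjective, so we must show that its kernel is contained in $n\CH^*(BN)$.

For a non-empty subset $J\subset A$, let $N_J\subset N$ be its stabilizer. Let $V_J\subset V$ and $V'_J\subset V'$ be the subspaces where the coordinates in $J$ vanish. Apply Remark~\ref{rem:envelope} to the loci $Y_m\subset V'$ where at least $m$ coordinates vanish, with $\widetilde Y_m=\coprod_{|J|=m}V'_J$. We find that the kernel is generated by pushforwards from the stacks $[V'_J/N_J]$. By homotopy invariance, these are the transfers from $N_J$ to $N$ of the multiples of
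\[
[V'_J]\in\CH^*_{N_J}(V')=\CH^*(BN_J).
\]
The pullback $\phi^*$ is the identity on $\CH^*(BN_J)$, and $\phi^*[V'_J]=n^{|J|}[V_J]$. So $[V'_J]$ is divisible by $n$, and the claim follows.

Next we map $X$ to a homogeneous space. An element $\nu\in N$ acts on the torus $X$ by $x\mapsto t_\nu\cdot\sigma_\nu(x)$, where $t_\nu\in X$ and $\sigma_\nu\in S_A$. The subgroup $T$ acts by translations, through a homomorphism $T\to X$ with finite kernel. Since $T$ is normal, its image $T'$ is stable under the finite group formed by the $\sigma_\nu$.

By Maschke's theorem, applied to the rational cocharacters of $X$, there is a subtorus $X'\subset X$, stable under all the $\sigma_\nu$, such that $T'\times X'\to X$ is an isogeny. The action of $N$ descends to $X/X'$, on which $T$ acts transitively with finite stabilizers. Hence $X/X'\simeq N/H$ for a finite subgroup $H$. The equivariant morphism $X\to N/H$ gives ring homomorphisms
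\[
\CH^*(BN)\longrightarrow\CH^*_N(N/H)=\CH^*(BH)\longrightarrow\CH^*_N(X).
\]
Modulo $n$, their composite is the isomorphism \eqref{eq:modn}.
\end{proof}

The next statement is the transfer of Becker--Gottlieb and Totaro; compare \cite[Theorem 2.1]{Vez}. We include the argument because we need a left inverse, and we need it for disconnected groups.

\begin{proposition}\label{prop:transfer}
Let $L$ be a reductive group, not necessarily connected, and let $N$ be the normalizer of a maximal torus $T$. The restriction $\CH^*(BL)\to\CH^*(BN)$ has a graded left inverse.
\end{proposition}

\begin{proof}
Maximal tori are conjugate under the identity component $L^\circ$, so $L/N=L^\circ/(N\cap L^\circ)$. Let $W$ be the Weyl group of $L^\circ$. The variety $L^\circ/T$ is both an affine space bundle over the flag variety and a $W$-torsor over $L/N$. The flag variety has Euler characteristic $|W|$, so $L/N$ has Euler characteristic $1$.

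By Chevalley's embedding theorem and equivariant resolution of singularities, $L/N$ is the complement of a simple normal crossings divisor $D$ in a smooth projective $L$-variety $Y$. Let $\varepsilon\in\CH^*_L(Y)$ be the top Chern class of $T_Y(-\log D)$. Its degree is the Euler characteristic of $L/N$, namely $1$.

For $m\geq1$, let $D_m$ be the disjoint union of the intersections of $m$ distinct components of $D$. The sum of the residues along these $m$ components is an equivariant surjection $\Omega^1_Y(\log D)|_{D_m}\to\cO_{D_m}$. Thus $\varepsilon$ pulls back to zero on $D_m$. By Remark~\ref{rem:envelope} and the projection formula, $\varepsilon$ annihilates the kernel of the surjection
\[
\CH^*_L(Y)\longrightarrow\CH^*_L(L/N)=\CH^*(BN).
\]
Given a class on $BN$, lift it to $\CH^*_L(Y)$, multiply by $\varepsilon$ and push forward to $BL$. The result does not depend on the lift. By the projection formula, this map is a left inverse of the restriction.
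\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:subgroup}]
Choose a Levi decomposition $G=U\rtimes L$, with $U$ unipotent and $L$ reductive. A central series of $U$ writes $BL\to BG$ as a composite of affine space bundles, so $\CH^*(BG)=\CH^*(BL)$. Part (1) now follows from Propositions~\ref{prop:transfer} and~\ref{prop:toral}.

For (2), let $T\subset B\subset L^\circ$ be a maximal torus and a Borel subgroup, and let $w>0$ be the Euler characteristic of the smooth projective scheme $L/B$. Consider the pullback
\[
\CH^*(BL)\longrightarrow\CH^*_L(L/B)=\CH^*(BT).
\]
If we follow it by multiplication by the top Chern class of the tangent bundle of $L/B$, and then push forward to $BL$, we get multiplication by $w$. So its kernel is killed by $w$. The target is free of finite rank in each degree. Hence the kernel is $K^*$, and $\CH^i(BG)\simeq K^i\oplus\ZZ^{m_i}$.

Choose $H$ as in (1) with $n=w$. The composite
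\[
K^i\longrightarrow\CH^i(BH)\longrightarrow\CH^i(BH)/w\longrightarrow\CH^i(BG)/w\simeq K^i\oplus(\ZZ/w)^{m_i}\longrightarrow K^i
\]
is the identity for every $i$.
\end{proof}

\begin{thebibliography}{DLPV}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[AH]{AtHir} M.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).

\bibitem[Bis]{Bis} E.~Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$}, arXiv:2611.06014.

\bibitem[CL]{CanLar} S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[CGR]{CheGilRei} V.~Chernousov, P.~Gille and Z.~Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra 296 (2006).

\bibitem[DLPV]{DiLorPerVis} A.~Di Lorenzo, M.~Pernice and A.~Vistoli, \emph{Stable cuspidal curves and the integral Chow ring of $\Mbar_{2,1}$}, arXiv:2108.03680.

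\bibitem[DLV]{DiLorVis} A.~Di Lorenzo and A.~Vistoli, \emph{Polarized twisted conics and moduli of stable curves of genus two}, preprint, 2021.

\bibitem[EbG]{EbGia} J.~Ebert and J.~Giansiracusa, \emph{Pontrjagin--Thom maps and the homology of the moduli stack of stable curves}, Math. Ann. 349 (2011).

\bibitem[EdG]{EdGra} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[Fab]{Fab} C.~Faber, \emph{Chow rings of moduli spaces of curves I: the Chow ring of $\Mbar_3$}, Ann. of Math. 132 (1990).

\bibitem[Fes]{Fes} M.~Feshbach, \emph{The Segal conjecture for compact Lie groups}, Topology 26 (1987).

\bibitem[Fru]{Fru} R.~Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. 6 (1939).

\bibitem[Kam]{Kam} M.~Kameko, \emph{On the cycle map of a finite group}, arXiv:1410.5178.

\bibitem[Lar]{Lar} E.~Larson, \emph{The integral Chow ring of $\overline M_2$}, Algebr. Geom. 8 (2021).

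\bibitem[Mum]{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem[Per]{Per} M.~Pernice, \emph{The (almost) integral Chow ring of $\Mbar_3$}, arXiv preprint, 2023.

\bibitem[Pik]{Pik} M.~Pikaart, \emph{An orbifold partition of $\overline M{}_g^n$}, in The moduli space of curves, Birkh\"auser, 1995.

\bibitem[Tot1]{Tot1} B.~Totaro, \emph{The Chow ring of a classifying space}, in Algebraic $K$-theory, Proc. Sympos. Pure Math. 67, 1999.

\bibitem[Tot2]{Tot2} B.~Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.

\bibitem[Tot3]{Tot3} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016); arXiv:1407.1366.

\bibitem[Vak]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem[Vez]{Vez} G.~Vezzosi, \emph{On the Chow ring of the classifying stack of $\mathrm{PGL}_{3,\CC}$}, J. Reine Angew. Math. 523 (2000).

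\end{thebibliography}

\end{document}
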